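\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{On the convergence and stability of Landau fluid closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hunana et al.\ \cite{H18} conjectured that Landau fluid closures exist for any number of moments and reproduce linear Landau damping to any precision. We prove this conjecture with an exponential error bound and a sharp threshold: if $n$ moments are evolved and $m$ low-frequency coefficients are matched, then the damping rates converge at all wavenumbers exactly when $m/\sqrt n\to\infty$. We also prove an order barrier: the closed Vlasov--Poisson system is stable at all wavenumbers if and only if $m\le2$.
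\end{abstract}

\section{Introduction}

\subsection{Backgrounds}

Electrostatic waves in a Maxwellian plasma decay even without collisions \cite{Lan46}. The usual fluid equations miss this effect. Hammett and Perkins \cite{HP90} showed that it can be imitated by a suitable closure of the moment equations, and the resulting \emph{Landau fluid} models are now widely used in fusion and space physics, see \cite{H19,PJK26}. This paper asks whether these models approach the kinetic theory as moments are added, and which of them are stable.

Let $w$ be the standard normal density. In the usual units, the Fourier mode of wavenumber $k>0$ of the Vlasov--Poisson equation, linearized at $w$, satisfies
\[
\partial_tF+ikvF+E\,w'(v)=0,\qquad ikE=\int_\R F\,\dd v .
\]
Let $\mathrm{He}_j$ be the monic Hermite polynomials for the weight $w$. The moments $u_j=i^j\int_\R \mathrm{He}_jF\,\dd v$ obey the infinite hierarchy
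\begin{equation}\label{eq:hierarchy}
\dot u_j=k(ju_{j-1}-u_{j+1})+k^{-1}\delta_{j1}u_0,\qquad j\ge0 .
\end{equation}
Its solutions are described by the entire functions
\begin{equation}\label{eq:LR}
L(p)=\int_0^\infty e^{-ps-s^2/2}\,\dd s,\qquad R(p)=-L'(p)=1-pL(p).
\end{equation}
Up to a change of variable, $L$ is the plasma dispersion function, i.e.\ the analytically continued Cauchy transform of $w$. The function $R$ is the \emph{kinetic response function}. Integration by parts gives
\begin{equation}\label{eq:LRinfty}
L(p)=p^{-1}+O(p^{-3}),\qquad R(p)=p^{-2}+O(p^{-4})
\end{equation}
as $p\to\infty$ in any half-plane $\re p\ge-A$.

If $F=w$ at time zero, then the density $u_0$ has the Laplace transform
\begin{equation}\label{eq:laplace}
\widehat u_0(\lambda)=\frac{kL(p)}{k^2+R(p)},\qquad p=\frac\lambda k .
\end{equation}
The zeros of $k^2+R$ are the \emph{Landau roots}. It is classical that they exist and lie in $\re p<0$. By \eqref{eq:LRinfty}, each half-plane $\re p\ge -A$ contains finitely many of them. The \emph{Landau damping rate} is
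\[
\gamma(k)=-k\max\{\re p:\ k^2+R(p)=0\}>0 .
\]

Throughout the paper, $n\ge3$ and $1\le m<n$ are integers. We keep the equations \eqref{eq:hierarchy} for $j<n$ and close them by a relation
\begin{equation}\label{eq:closure}
u_n+c_{n-1}u_{n-1}+\dots+c_{n-m}u_{n-m}=0,
\end{equation}
whose coefficients do not depend on $k$. The closed system has the form
\[
\dot u=B_ku,\qquad B_k=kB+k^{-1}e_1e_0^{\mathsf T},
\]
where $e_0,\dots,e_{n-1}$ is the standard basis and the matrix $B$ describes free streaming. The response of its density to the electric field is the rational function
\[
R_*(p)=-e_0^{\mathsf T}(p-B)^{-1}e_1 .
\]
Since the field is a perturbation of rank one, we have
\begin{equation}\label{eq:dispersion}
\det(kp-B_k)=k^{n-2}\det(p-B)\,\bigl(k^2+R_*(p)\bigr).
\end{equation}

\begin{definition}
The relation \eqref{eq:closure} is a \emph{Landau closure of type $(n,m)$} if $R_*(p)-R(p)=O(p^{m+1})$ as $p\to0$. In this case we write $R^{n,m}$ for $R_*$ and set
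\[
\gamma^{n,m}(k)=-\max\{\re\lambda:\ \lambda\text{ is an eigenvalue of }B_k\}.
\]
\end{definition}

The two closures of Hammett and Perkins have types $(3,1)$ and $(4,2)$. In general $R^{n,m}$ is a two-point Pad\'e approximant of $R$, of the kind studied in \cite{MDZ80}; see Remark \ref{rem:pade}. Smith \cite{Smi97} generalized the Hammett--Perkins closures and obtained a convergence result for their linear theory as the number of moments increases. We make no claim of priority for convergence of the response in $\re p>0$. The damping rate depends on the half-plane $\re p<0$, where the poles of the approximants lie, and we shall see that it does not converge to $\gamma(k)$ when $m$ is bounded.

Hunana et al.\ \cite{H18,H19} computed the closures of type $(n,n-1)$ for small $n$ and compared their damping rates with the kinetic ones numerically. In \cite{H18} they conjectured that at every order there is a closure whose dispersion relation is the kinetic one with $R$ replaced by the Pad\'e approximant. They further conjectured that these approximants converge to $R$, so that Landau damping is recovered to any precision. They also observed that some closures make long Langmuir waves grow. To our knowledge, neither the conjecture nor the question of which closures are stable has been settled. In recent work the location of the poles is still checked for each closure separately, see e.g.\ \cite{PJK26}.

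\subsection{Main results and the outline of proofs}

The first theorem constructs all Landau closures and estimates their error on a half-plane that extends to the left of the imaginary axis.

\begin{theorem}[Existence and error bound]\label{thm:error}
There is exactly one Landau closure of each type $(n,m)$. All eigenvalues of its matrix $B$, and hence all poles of $R^{n,m}$, satisfy $\re p\le -m/(61\sqrt n)$. Moreover,
\[
|R^{n,m}(p)-R(p)|\le\frac{10^5\,n^2e^{-m/4}}{(1+|p|)^2}
\qquad\text{for}\quad \re p\ge-\frac{m}{5000\sqrt n}.
\]
\end{theorem}

For $m=n-1$ these half-planes exhaust $\C$, which proves the conjecture of \cite{H18}. The next theorem determines how large $m$ has to be.

\begin{theorem}[Convergence of Landau damping]\label{thm:damping}
Let $m=m(n)$ and $n\to\infty$. Then $\gamma^{n,m}(k)\to\gamma(k)$ for every $k>0$ if and only if $m/\sqrt n\to\infty$.

In this case, fix $k>0$ and $0\le\gamma'<\gamma(k)$. Let $u_0$ be the kinetic density in \eqref{eq:laplace}, and let $u_0^{n,m}$ be the density of the closed system with initial value $e_0$. Then
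\[
\sup_{t\ge0}\,e^{\gamma't}\,|u_0^{n,m}(t)-u_0(t)|=O(n^2e^{-m/4}).
\]
\end{theorem}

Stability at all wavenumbers, however, is lost as soon as the matching order exceeds that of Hammett and Perkins.

\begin{theorem}[Order barrier]\label{thm:barrier}
If $m\le2$, then $\gamma^{n,m}(k)>0$ for all $k>0$. If $m\ge3$, then $\gamma^{n,m}(k)<0$ for some $k>0$.
\end{theorem}

\begin{remark}
Consequently, no sequence of Landau closures is both stable at all wavenumbers and asymptotically correct in its damping rates. The instability does disappear in a fixed periodic box. Indeed, $\{R(p):\re p\ge0\}\cup\{0\}$ is compact and disjoint from $(-\infty,0)$. Hence, if $m/\sqrt n\to\infty$ and $k_0>0$, Theorem \ref{thm:error} and \eqref{eq:dispersion} give stability for all $k\ge k_0$ once $n$ is large.
\end{remark}

Theorem \ref{thm:barrier} is an analogue of the barriers for Pad\'e approximants of the exponential function \cite{WHN78} and for one-way wave equations \cite{TH86}. We do not use those results.

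We now outline the proofs. The coefficients in \eqref{eq:closure} turn out to be those of an orthogonal polynomial on the half-line. The characteristic polynomial $Q$ of $B$ is obtained from it by the heat flow (Subsection \ref{subsec:construction}). This makes $Q$ a monomer--dimer partition function, to which the recursions of Heilmann and Lieb \cite{HL72} apply. We follow the zeros along the heat flow to obtain a spectral gap of order $m/\sqrt n$, and then bound $|Q|$ from below (Subsection \ref{subsec:denominator}). This proves Theorem \ref{thm:error} and the sufficiency in Theorem \ref{thm:damping}. The necessity follows from the trace of $B_k$.

Stability is governed by the sign of $\im R^{n,m}$ on the imaginary axis, which is the sign of a polynomial of degree about $m/2$. The approximant of $L$ satisfies the differential equation $L'=pL-1$ up to an explicit defect. The phase of this defect shows that, if the polynomial kept its sign, it would decay exponentially on a long interval. For $m\ge3$ its degree is too small for that (Subsection \ref{subsec:axis}).

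\section{The response function of a Landau closure}

We put $\nu=n-m\ge1$ and denote by $\xi$ a standard normal random variable.

\subsection{Construction of the closure}\label{subsec:construction}

To a relation \eqref{eq:closure} we attach the polynomial $f(s)=s^n+\sum_{j=\nu}^{n-1}c_js^j$ and the functions
\[
Q(p)=(-1)^n\,\E f(\xi-p),\qquad U(p)=(-1)^n\int_0^\infty f(s)e^{-ps-s^2/2}\,\dd s .
\]
We also set $L_*(p)=e_0^{\mathsf T}(p-B)^{-1}e_0$.

\begin{proposition}\label{prop:formula}
We have $\det(p-B)=Q(p)$, $R_*(p)=1-pL_*(p)$ and
\begin{equation}\label{eq:remainder}
L-L_*=\frac UQ,\qquad R_*-R=\frac{pU}{Q}.
\end{equation}
\end{proposition}

\begin{proof}
Identify $e_j$ with $s^j$. Then $B^{\mathsf T}$ acts on polynomials of degree less than $n$ by $g\mapsto g'-sg$ modulo $f$. The heat operator $Hg(s)=\E g(s+\xi)$ preserves degrees and leading coefficients, and Gaussian integration by parts gives $H(g'-sg)=-sHg$. Thus $B^{\mathsf T}$ is similar to multiplication by $-s$ modulo $Hf$, whose characteristic polynomial is $Q$.

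For $Q(p)\ne0$ let $g=(p-B^{\mathsf T})^{-1}1$, so that $L_*(p)=g(0)$ and $R_*(p)=-g'(0)$. There is a constant $c$ such that
\begin{equation}\label{eq:g}
(p+s)g(s)-g'(s)=1+cf(s).
\end{equation}
Setting $s=0$ gives $R_*=1-pL_*$, because $f(0)=0$. Applying $H$ and setting $s=-p$ gives $c=-(-1)^n/Q(p)$. Finally, integrating \eqref{eq:g} against $e^{-ps-s^2/2}$ over $(0,\infty)$ gives $g(0)=L(p)-U(p)/Q(p)$.
\end{proof}

By \eqref{eq:remainder}, a Landau closure must satisfy $U(p)=O(p^m)$ at zero. This means that
\begin{equation}\label{eq:f}
f(s)=s^\nu P_m(s),
\end{equation}
where $P_m$ is the monic orthogonal polynomial of degree $m$ for the weight $s^\nu e^{-s^2/2}$ on $(0,\infty)$. Conversely, \eqref{eq:f} defines a Landau closure provided that $Q(0)\neq0$. This will follow from Proposition \ref{prop:gap}.

From now on $f$ is given by \eqref{eq:f}. Let $s_1,\dots,s_m>0$ be the zeros of $P_m$, let $s_{m+1}=\dots=s_n=0$, and put $S=\sum_js_j$. Then
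\begin{equation}\label{eq:Q}
Q(p)=\E\prod_{j=1}^n(p+s_j+\xi).
\end{equation}
Since $f$ vanishes to order $\nu$ at zero, integration by parts yields
\begin{equation}\label{eq:infty}
\frac{U(p)}{Q(p)}\sim\kappa\,p^{m-2n-1}\quad(p\to\infty,\ \re p\ge0),\qquad \kappa=(-1)^{n+m}\,\nu!\,s_1\cdots s_m .
\end{equation}
In particular, the rational function $R_*$ satisfies $R_*(p)=p^{-2}+O(p^{-4})$ at infinity.

\begin{remark}\label{rem:pade}
The error $R^{n,m}-R$ is $O(p^{m+1})$ at zero and $O(p^{m-2n})$ at infinity. By a degree count, at most one rational function with denominator of degree $n$ has these two properties. After the substitution $p=-i\sqrt2\,\zeta$, our $R^{n,m}$ is therefore the approximant called $R_{n,\,2n-3-m}(\zeta)$ in \cite{H18}. The conjecture there concerns $R_{n,n-2}$, that is, $m=n-1$.
\end{remark}

The following estimates are proved in Appendix \ref{appendix}.

\begin{lemma}\label{lem:OP}
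\begin{enumerate}[label=\rm(\arabic*),leftmargin=1cm]
\item $s_j\le\sqrt{6n}$ for all $j$, and $\sum_js_j^3\le(n+m)S$.
\item $m\sqrt{n/2}\le mn/\sqrt{n+m}\le S\le m\sqrt n$.
\item If $0\le A\le\sqrt n$ and $\re p\ge-A$, then $|U(p)|\le(6\cdot2^{-m}\,n!)^{1/2}e^{2A\sqrt n}$.
\end{enumerate}
\end{lemma}

\subsection{Behavior of the denominator on half-planes}\label{subsec:denominator}

For $K\subset\{1,\dots,n\}$ let $Q_K(p)=\E\prod_{j\in K}(p+s_j+\xi)$. This is the monomer--dimer partition function of the complete graph on $K$, with monomer weights $p+s_j$. Gaussian integration by parts gives, for $j\in K$,
\begin{equation}\label{eq:rec}
Q_K=(p+s_j)Q_{K\setminus j}+Q_{K\setminus j}',\qquad Q_K'=\sum_{l\in K}Q_{K\setminus l}.
\end{equation}
In terms of $r_{K,j}=Q_K/Q_{K\setminus j}$ these identities read
\begin{equation}\label{eq:ratio}
r_{K,j}=p+s_j+\sum_{l\in K\setminus j}\frac1{r_{K\setminus j,\,l}},\qquad \frac{Q_K'}{Q_K}=\sum_{j\in K}\frac1{r_{K,j}}.
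\end{equation}
Parts (1)--(4) of the next lemma adapt arguments of Heilmann and Lieb \cite{HL72}. The lemma holds for arbitrary numbers $s_j\ge0$.

\begin{lemma}\label{lem:HL}
Let $\mu>0$. In {\rm(1)--(3)}, all $Q_K(p)$ are nonzero and the bounds hold for all $K$ and $j\in K$.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=1cm]
\item If $\re p>0$, then $\re r_{K,j}>0$.
\item If $|p+s_l|\ge\mu+n/\mu$ for all $l$, then $|r_{K,j}|\ge\mu$. In particular $|Q|\ge\mu^n$ and $|Q'/Q|\le n/\mu$.
\item If $p=i\omega$ with $\omega=\mu+n/\mu$, then $\re r_{K,j}\ge s_j$ and $\mu\le\im r_{K,j}\le\omega$.
\item If $\re p\ge0$, then $\re(Q'\overline Q)\ge(n-1)!\,S$.
\item If $\re p>0$, then $\re(Q'/Q)\le\sqrt n+1/\re p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1)--(3) follow from \eqref{eq:ratio} by induction on $|K|$. The sum there has fewer than $n$ terms. In (1) each term has positive real part. In (2) each has modulus at most $1/\mu$. In (3) each has nonnegative real part and imaginary part in $[-1/\mu,0)$.

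For (4), put $b_K=\re(Q_K'\overline{Q_K})$. By \eqref{eq:rec},
\[
b_K=\sum_{j\in K}\Bigl[(\re p+s_j)|Q_{K\setminus j}|^2+b_{K\setminus j}\Bigr].
\]
Thus $b_{\{j\}}\ge s_j$ and $b_K\ge\sum_{j\in K}b_{K\setminus j}$. Induction gives $b_K\ge(|K|-1)!\sum_{j\in K}s_j$.

For (5), write $Y=\re(Q'/Q)$, $a=\re p$ and $r_j=r_{\{1,\dots,n\},j}$. By (1), $r_j$ maps the right half-plane into itself, so the Schwarz--Pick lemma gives $|r_j'/r_j|\le1/a$. By \eqref{eq:rec},
\[
r_j=p+s_j+\frac{Q'}{Q}-\frac{r_j'}{r_j},
\]
whence $\re r_j\ge Y-1/a$. If $Y>1/a$, then $Y\le\sum_j|r_j|^{-1}\le n/(Y-1/a)$, and so $Y-1/a\le\sqrt n$.
\end{proof}

We next locate the zeros of $Q$. We use the well-known equations of motion of zeros under the heat flow, cf.\ \cite{CSV94}. Put
\[
\delta=\frac{m}{61\sqrt n}.
\]

\begin{proposition}\label{prop:gap}
Every zero of $Q$ has real part at most $-\delta$.
\end{proposition}

\begin{proof}
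The polynomials $Q(p;t)=\E\prod_j(p+s_j+\sqrt t\,\xi)$ satisfy $\partial_tQ=\frac12\partial_p^2Q$. Their zeros $z_1(t),\dots,z_n(t)$ have sum $-S$. By rescaling Lemma \ref{lem:HL} (2) with $\mu=\sqrt n$, each zero lies within $2\sqrt{nt}$ of some $-s_j$. Lemma \ref{lem:OP} (1) then gives
\[
|z_j(t)-z_l(t)|^2\le(4+\sqrt6)^2n\le42n,\qquad 0\le t\le1 .
\]

The discriminant of $Q(\cdot\,;t)$ is a polynomial in $t$. It is not identically zero, because $t^{-n/2}Q(\sqrt t\,p;t)$ tends, as $t\to\infty$, to the rotated Hermite polynomial $\E(p+\xi)^n$, which has simple zeros. Hence, outside finitely many times, the zeros are simple and smooth in $t$, and they satisfy
\[
\dot z_j=-\sum_{l\ne j}\frac1{z_j-z_l}.
\]

The function $x(t)=\max_j\re z_j(t)$ is continuous, and it is locally Lipschitz away from these times. If $z_j$ attains the maximum, then
\[
\re\dot z_j=-\sum_{l\ne j}\frac{x-\re z_l}{|z_j-z_l|^2}\le-\frac{nx+S}{42n}.
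\]
It follows that $e^{t/42}(x(t)+S/n)$ is non-increasing on $[0,1]$. Since $x(0)=0$, Lemma \ref{lem:OP} (2) yields
\[
x(1)\le-\frac Sn\,(1-e^{-1/42})\le-\frac S{43n}\le-\delta. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
If $0\le A\le\delta/2$ and $\re p\ge-A$, then
\[
|Q(p)|\ge\tfrac1{19}\sqrt{(n-1)!}\;e^{-248A\sqrt n}.
\]
\end{proposition}

\begin{proof}
Write the zeros of $Q$ as $-a_j+i\omega_j$, where $a_j\ge\delta$. For $x>-\delta$,
\[
Y(x+i\omega):=\partial_x\log|Q(x+i\omega)|=\re\frac{Q'}{Q}(x+i\omega)=\sum_j\frac{a_j+x}{(a_j+x)^2+(\omega-\omega_j)^2}>0 .
\]
For $-\delta/2\le x\le\delta$, the $j$-th term is at most $(a_j+\delta)/(a_j+x)\le4$ times its value at $x=\delta$. Lemma \ref{lem:HL} (5) therefore gives
\[
Y(x+i\omega)\le4(\sqrt n+1/\delta)\le248\sqrt n,\qquad -\delta/2\le x\le\delta .
\]
By Lemma \ref{lem:HL} (4) and Lemma \ref{lem:OP} (2),
\[
|Q(i\omega)|^2\ge\frac{(n-1)!\,S}{Y(i\omega)}\ge\frac{(n-1)!}{248\sqrt2}\ge\frac{(n-1)!}{19^2}.
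\]
Integrating $Y$ along horizontal lines completes the proof.
\end{proof}

\subsection{Behavior of the response on the imaginary axis}\label{subsec:axis}

Since $L_*$ is a real rational function with denominator $Q$, there is a real polynomial $N$ such that
\begin{equation}\label{eq:N}
\rho(\omega):=\re L_*(i\omega)=\frac{N(\omega^2)}{|Q(i\omega)|^2},\qquad \im R_*(i\omega)=-\omega\rho(\omega).
\end{equation}
We have $\re L(i\omega)=\sqrt{\pi/2}\,e^{-\omega^2/2}$. Hence \eqref{eq:remainder} and \eqref{eq:infty} imply
\begin{equation}\label{eq:degree}
N(0)>0,\qquad \deg N\le d:=\lfloor(m-1)/2\rfloor .
\end{equation}
Our aim is to show that $N$ takes a negative value at a high frequency whenever $m\ge3$. We start from the defect of $L_*$ in the differential equation of $L$.

\begin{lemma}\label{lem:ODE}
There is a number $p_0>0$ such that
\[
\varphi(p):=L_*'(p)-pL_*(p)+1=\frac{\kappa\,p^{m-1}(p-p_0)}{Q(p)^2}.
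\]
\end{lemma}

\begin{proof}
Put $D=L-L_*=U/Q$. By \eqref{eq:LR} we have $\varphi=pD-D'$. The polynomial $Q^2\varphi$ is therefore $O(p^{m-1})$ at zero. As $p\to+\infty$ we have $U'(p)=O(p^{-\nu-2})$, so $Q^2\varphi\sim\kappa p^m$ by \eqref{eq:infty}. This gives the formula with some real $p_0$.

The real function $e^{-p^2/2}D(p)$ vanishes at $0$ and at $+\infty$, and its derivative is $-e^{-p^2/2}\varphi(p)$. By Rolle's theorem $\varphi$ has a positive zero, which must be $p_0$.
\end{proof}

For $\omega>2\sqrt n$ we use the notation
\[
\tau=\sqrt{1-4n/\omega^2},\qquad \mu=\frac{\omega(1+\tau)}2 .
\]
Then $\mu+n/\mu=\omega$ and $\mu-n/\mu=\omega\tau$, so Lemma \ref{lem:HL} (2) and (3) apply at $p=i\omega$. We also put $M=2mn/(n+m)$.

\begin{lemma}\label{lem:phase}
There is a smooth, strictly decreasing function $\Theta\colon(2\sqrt n,\infty)\to(0,\infty)$, tending to zero at infinity, with the following properties.
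\begin{enumerate}[label=\rm(\arabic*),leftmargin=1cm]
\item $\rho'(\omega)+\omega\rho(\omega)$ has the sign of $\sin(m\pi/2-\Theta(\omega))$.
\item $\Theta(\omega)\ge M\arctan(\sqrt{n+m}/\omega)$.
\item $\displaystyle-\Theta'(\omega)\le\frac{4m\sqrt n}{\omega^2\tau(1+\tau)}+\frac1{2\omega}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We factor $Q(i\omega)=\prod_{j=1}^nr_j$, where now $r_j=r_{\{1,\dots,j\},j}(i\omega)$. By Lemma \ref{lem:HL} (3), we can write $r_j=i|r_j|e^{-i\vartheta_j}$ with
\[
\vartheta_j=\arctan\frac{\re r_j}{\im r_j}\ge\arctan\frac{s_j}\omega .
\]
Define
\[
\Theta=2\sum_j\vartheta_j+\arctan\frac{p_0}{\omega}.
\]
This function is positive, and it tends to zero because $r_j\sim i\omega$. Since $\arg Q(i\omega)=n\pi/2-\sum_j\vartheta_j$, we have
\begin{equation}\label{eq:Thetaprime}
-\Theta'(\omega)=2\re\frac{Q'}{Q}(i\omega)+\frac{p_0}{\omega^2+p_0^2}>0 .
\end{equation}

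(1) The sign of $\kappa$ is $(-1)^{n+m}$. Lemma \ref{lem:ODE} therefore shows that $\varphi(i\omega)$ is a positive multiple of $e^{i(\Theta-m\pi/2)}$. The definition of $\varphi$ gives $\rho'+\omega\rho=-\im\varphi(i\omega)$.

(2) The function $h(y)=\int_0^{1/\omega}(1+yx^2)^{-1}\,\dd x$ is convex and decreasing on $[0,\infty)$, and $\arctan(s/\omega)=s\,h(s^2)$. Jensen's inequality with the weights $s_j/S$, followed by Lemma \ref{lem:OP}, gives
\[
\Theta\ge2\sum_js_jh(s_j^2)\ge2S\,h\Bigl(\frac1S\sum_js_j^3\Bigr)\ge2S\,h(n+m)\ge M\arctan\frac{\sqrt{n+m}}\omega .
\]

(3) Put $Y_K=\re(Q_K'/Q_K)(i\omega)$. By \eqref{eq:ratio} and Lemma \ref{lem:HL} (3),
\[
Y_K=\sum_{j\in K}\frac{\re r_{K,j}}{|r_{K,j}|^2}\le\frac1{\mu^2}\sum_{j\in K}(s_j+Y_{K\setminus j}).
\]
Starting from $Y_\emptyset=0$, induction gives $Y_K\le S/(\mu^2-n)$. We insert this in \eqref{eq:Thetaprime} and use $\mu^2-n=\omega^2\tau(1+\tau)/2$ and $S\le m\sqrt n$.
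\end{proof}

The next lemma limits the length of an interval on which a polynomial can decay exponentially. It is related to Loomis' estimates for logarithmic derivatives \cite{Loo46}, and is proved in Appendix \ref{appendix}.

\begin{lemma}\label{lem:poly}
Let $G$ be a real polynomial of degree at most $d$. Suppose that $G>0$ and $G'/G\le-\sigma<0$ on $(\alpha,\beta)$. Then $\sigma(\beta-\alpha)\le2d$. If moreover $d=2$ and $G\ge0$ on $[\alpha,\infty)$, then $\sigma(\beta-\alpha)\le2$.
\end{lemma}

\begin{proposition}\label{prop:sign}
\begin{enumerate}[label=\rm(\arabic*),leftmargin=1cm]
\item If $m\equiv0,3\pmod4$, then $N(y)<0$ for all large $y$.
\item If $m\equiv1,2\pmod4$ and $m\ge5$, then $N(y)<0$ for some $y\ge4.95n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider an open interval in $(2\sqrt n,\infty)$ on which $\rho\ge0$ and $\sin(m\pi/2-\Theta)<0$. By Lemma \ref{lem:phase} (1), $e^{\omega^2/2}\rho$ is strictly decreasing there. Hence $\rho>0$ and $\rho'/\rho<-\omega$. By \eqref{eq:N} and Lemma \ref{lem:HL} (2), on such an interval
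\begin{equation}\label{eq:decay}
\frac{N'(\omega^2)}{N(\omega^2)}\le\frac1{2\omega}\left(\frac{\rho'}\rho+2\left|\frac{Q'}{Q}(i\omega)\right|\right)<\frac1{2\omega}\left(-\omega+\frac{2n}\mu\right)=-\frac\tau2 .
\end{equation}

(1) Since $\Theta$ is positive and tends to zero, $\sin(m\pi/2-\Theta)<0$ for all large $\omega$. If $N$ were eventually positive, \eqref{eq:decay} would contradict $N'/N\to0$ and $\tau\to1$.

(2) Put $\theta=\pi/2$ if $m$ is odd and $\theta=\pi$ if $m$ is even. Then $\sin(m\pi/2-\Theta)<0$ whenever $\theta<\Theta<\theta+\pi$. We first find a long interval on which this holds.

Since $n\ge m+1$, we have $M\ge2m(m+1)/(2m+1)>m$. In particular $M\ge60/11$ for $m=5$ and $M\ge84/13$ for $m\ge6$. So $x=\theta/M$ satisfies $x\le0.487$, and $x\cot x\ge0.919$. The number $\omega_1=\sqrt{n+m}\,\cot x$ thus obeys
\[
\frac{\omega_1^2}n=\frac{2mM}{\theta^2}(x\cot x)^2\ge0.171\,mM\Bigl(\frac\pi\theta\Bigr)^2\ge\max\Bigl\{6.6,\frac{m^2}6\Bigr\}.
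\]
By Lemma \ref{lem:phase} (2), $\Theta(\omega_1)\ge\theta$. Hence there is a number $b$ with
\begin{equation}\label{eq:b}
\Theta(b)=\theta,\qquad b^2\ge\max\{6.6n,\ m^2n/6\}.
\end{equation}

Let $a=\sqrt3\,b/2$. Then $a^2\ge4.95n$, so $\tau\ge0.438$ and $\tau(1+\tau)\ge0.629$ on $[a,\infty)$. By Lemma \ref{lem:phase} (3) and \eqref{eq:b},
\[
\Theta(a)-\Theta(b)\le\frac{4m\sqrt n}{0.629}\cdot\frac{0.155}{b}+\frac12\log\frac2{\sqrt3}\le2.42+0.08<\pi .
\]
Thus $\theta<\Theta<\theta+\pi$ on $(a,b)$.

Suppose now that $N\ge0$ on $[a^2,\infty)$. By \eqref{eq:decay}, Lemma \ref{lem:poly} applies to $N$ on $(a^2,b^2)$, with $\sigma=\tau(a)/2$ and length $\ell=b^2/4$. If $m=5$ or $6$, then $d=2$ and $n\ge6$, so that
\[
\sigma\ell\ge0.219\cdot\frac{6.6\cdot6}{4}>2 .
\]
If $m\ge9$, then $a^2\ge m^2n/8\ge10n$, so that $\sigma\ge0.38$. Since $mn\ge90$, we get
\[
\sigma\ell\ge0.38\cdot\frac{m^2n}{24}>m>2d .
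\]
Both cases contradict Lemma \ref{lem:poly}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Proposition \ref{prop:gap} locates the eigenvalues of $B$ and shows that $Q(0)\ne0$. Existence and uniqueness then follow from the discussion around \eqref{eq:f}.

Let $A=m/(5000\sqrt n)$ and $\re p\ge-A$. Lemma \ref{lem:OP} (3) and Proposition \ref{prop:lower} give
\[
\left|\frac{U(p)}{Q(p)}\right|\le47\sqrt n\;2^{-m/2}e^{250A\sqrt n}\le47\sqrt n\,e^{-m/4}.
\]
We use this bound for $|p|\le10\sqrt n$, where $1+|p|\le11\sqrt n$.

For $|p|\ge10\sqrt n$ we have $|p+s_j|\ge\frac34|p|$, so Lemma \ref{lem:HL} (2) applies with $\mu=|p|/2$. It gives
\[
|Q(p)|\ge\Bigl(\frac{|p|}2\Bigr)^n\ge\frac{|p|^3}{8}\,n^{(n-3)/2}\ge\frac{|p|^3\sqrt{n!}}{8n^{3/2}},
\]
and hence $|p|^3|U/Q|\le20n^{3/2}e^{-m/4}$. In both ranges we obtain
\begin{equation}\label{eq:Lerror}
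|L(p)-L_*(p)|\le\frac{10^5\,n^2e^{-m/4}}{(1+|p|)^3}.
\end{equation}
Multiplication by $|p|$ gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:damping}]
Suppose that $m/\sqrt n\to\infty$, and fix $k>0$. Choose $A>\gamma(k)/k$ such that no Landau root lies on the line $\re p=-A$. By Theorem \ref{thm:error}, $Q$ has no zeros in $\re p\ge-A$ for large $n$, and $R^{n,m}\to R$ uniformly on this half-plane.

By \eqref{eq:LRinfty}, $|k^2+R|$ is bounded below on the half-plane outside any neighborhood of the Landau roots. By Rouch\'e's theorem, the zeros of $k^2+R^{n,m}$ in the half-plane converge to the Landau roots in it, with multiplicities. Now \eqref{eq:dispersion} gives $\gamma^{n,m}(k)\to\gamma(k)$.

The Laplace transform of the closed system satisfies $k(p-B)\widehat u=e_0+k^{-1}\widehat u_0e_1$. Therefore
\[
\widehat u_0^{\,n,m}(\lambda)=\frac{kL_*(p)}{k^2+R_*(p)} .
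\]
For large $n$, this function and \eqref{eq:laplace} are analytic on $\re\lambda\ge-\gamma'$, and their denominators are bounded below there uniformly in $n$. By \eqref{eq:LRinfty} and \eqref{eq:Lerror}, their difference is $O(n^2e^{-m/4}(1+|\lambda|)^{-3})$ on this half-plane. Laplace inversion along the line $\re\lambda=-\gamma'$ proves the estimate for the densities.

For the converse, observe that $\operatorname{tr}B_k=k\operatorname{tr}B=-kS$. Some eigenvalue of $B_k$ therefore has real part at least $-kS/n$, and Lemma \ref{lem:OP} (2) gives
\begin{equation}\label{eq:trace}
\gamma^{n,m}(k)\le\frac{km}{\sqrt n}.
\end{equation}
Suppose that $m/\sqrt n\le A$ along a subsequence. Choose $k$ with $k^2>\sup\{|R(p)|:\re p\ge-A\}$. Then $\gamma(k)>kA$, whereas $\gamma^{n,m}(k)\le kA$ along the subsequence.
\end{proof}

\begin{remark}
The numerical tests in \cite{H18} concern the ion-acoustic dispersion relation. It has the form $\alpha R(p)+R(\beta p)=0$ with $\alpha,\beta>0$. Closing the moment equations of each species replaces both copies of $R$ by $R^{n,m}$. If $m/\sqrt n\to\infty$, then $R^{n,m}\to R$ locally uniformly on $\C$. By Hurwitz's theorem, the finite limit points of the fluid roots are then exactly the kinetic roots.
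\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
\textbf{Part 1: $m\le2$.} By \eqref{eq:degree}, $N$ is a positive constant. Hence $\im R_*(i\omega)<0$ for $\omega>0$. The function $R_*$ is analytic on $\re p\ge0$, real on the real axis, and tends to zero at infinity. By the maximum principle, $\im R_*<0$ in the open first quadrant. It follows that $R_*'\le0$ on $(0,\infty)$, and so $R_*\ge0$ on $[0,\infty)$. By conjugation symmetry, $R_*$ takes no negative real value on $\re p\ge0$. Proposition \ref{prop:gap} and \eqref{eq:dispersion} now give $\gamma^{n,m}(k)>0$.

\vspace{2mm}\noindent
\textbf{Part 2: $m\ge3$.} We claim that there is an $\omega_0>0$ such that
\begin{equation}\label{eq:claim}
\im R_*(i\omega_0)>0\qquad\text{and}\qquad\re R_*(i\omega)<0\quad\text{for all }\omega\ge\omega_0 .
\end{equation}
If $m\equiv0,3\pmod4$, every large $\omega_0$ works, by Proposition \ref{prop:sign} (1) and $R_*\sim p^{-2}$.

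Otherwise $m\ge5$ and $n\ge6$. Proposition \ref{prop:sign} (2) provides $\omega_0$ with $\omega_0^2\ge4.95n$ for which the first inequality holds. For $\omega\ge\omega_0$ we have $\mu\ge0.719\,\omega$ and $\mu^2\ge2.5n$. By \eqref{eq:remainder}, Lemma \ref{lem:OP} (3) and Lemma \ref{lem:HL} (2),
\[
\omega^2|R_*(i\omega)-R(i\omega)|\le\frac{\omega^3}{\mu^n}\Bigl(\frac{6\,n!}{32}\Bigr)^{1/2}\le1.2\left(\frac{n!}{(2.5n)^{n-3}}\right)^{1/2}<1 .
\]
The last step holds because the quotient decreases in $n$ and equals $720/3375$ for $n=6$. On the other hand,
\begin{equation}\label{eq:dawson}
\re R(i\omega)\le-\omega^{-2}\qquad\text{for }\omega\ge2,
\end{equation}
see Appendix \ref{appendix}. This proves \eqref{eq:claim}.

Take a large $T>\omega_0$. Let $\Gamma$ be the path that follows the quarter circle from $T$ to $iT$ and then the imaginary axis down to $i\omega_0$. The function $R_*$ has no zeros or poles on $\Gamma$. Consider its continuous argument along $\Gamma$, starting from the value $0$ at $T$. Since $R_*\sim p^{-2}$, the argument is close to $-\pi$ at $iT$. By \eqref{eq:claim}, it then stays in $(-3\pi/2,-\pi/2)$ and ends below $-\pi$.

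For small $\eta>0$, the argument along $\Gamma+\eta$ also starts at $0$ and ends below $-\pi$. This path lies in the open right half-plane. Hence $R_*(p)=-k^2$ for some $k>0$ and some $p$ with $\re p>0$. By \eqref{eq:dispersion}, $kp$ is an eigenvalue of $B_k$, and so $\gamma^{n,m}(k)<0$.
\end{proof}

\begin{remark}
For the stable closures, Theorem \ref{thm:barrier} and \eqref{eq:trace} give $0<\gamma^{n,m}(k)\le2k/\sqrt n$. Their damping rates thus tend to zero at every wavenumber. Theorem \ref{thm:barrier} concerns only closures determined by Pad\'e matching, and does not exclude accurate stable closures of other kinds.
\end{remark}

\appendix

\section{Proofs of auxiliary estimates}\label{appendix}

\begin{proof}[Proof of Lemma \ref{lem:OP}]
Let $W(s)=s^\nu e^{-s^2/2}$. All integrals are over $(0,\infty)$. The orthonormal polynomials for $W$ satisfy
\[
s\phi_j=b_{j+1}\phi_{j+1}+a_j\phi_j+b_j\phi_{j-1},
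\]
where $a_j>0$, $b_0=0$ and $b_j>0$ for $j\ge1$. The numbers $s_1,\dots,s_m$ are the eigenvalues of the leading $m\times m$ block of this Jacobi matrix. Put
\[
t_l=\sum_{j<m}\int s^l\phi_j^2W\,\dd s .
\]
Then $t_0=m$ and $t_1=S$. Since the Jacobi matrix has nonnegative entries, we also have $\sum_js_j^3\le t_3$.

Comparison of leading coefficients gives
\[
\int s\phi_j\phi_j'W\,\dd s=j,\qquad\int s^2\phi_j\phi_j'W\,\dd s=ja_j+\sum_{l<j}a_l .
\]
The derivatives of $s\phi_j^2W$ and $s^2\phi_j^2W$ have integral zero. Therefore
\begin{align*}
\int s^2\phi_j^2W\,\dd s&=a_j^2+b_j^2+b_{j+1}^2=2j+\nu+1,\\
\int s^3\phi_j^2W\,\dd s&=(2j+\nu+2)a_j+2\sum_{l<j}a_l .
\end{align*}
Summing over $j<m$ yields $t_2=mn$ and $t_3=(n+m)S$. The row sums of the block are at most $\sqrt{3(2j+\nu+1)}\le\sqrt{6n}$, which completes the proof of (1). The Cauchy--Schwarz inequalities $t_2^2\le t_1t_3$ and $t_1^2\le t_0t_2$ give (2).

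For (3), we start from
\[
|U(p)|^2\le\int P_m^2W\,\dd s\cdot\int e^{2As}W\,\dd s
\]
and use $e^{-s^2/2}\le e^{\lambda^2/2-\lambda s}$ in each factor. Among monic polynomials of degree $m$, $P_m$ minimizes the first factor. The monic Laguerre polynomial for the weight $s^\nu e^{-\lambda s}$ has squared norm $m!\,n!\,\lambda^{-(n+m+1)}$. We take $\lambda=\sqrt{n+m+1}$ in the first factor and $\lambda=2A+\sqrt{\nu+1}$ in the second, and obtain
\[
|U(p)|^2\le m!\,n!\Bigl(\frac e{n+m+1}\Bigr)^{\frac{n+m+1}2}\,\nu!\Bigl(\frac e{\nu+1}\Bigr)^{\frac{\nu+1}2}e^{4A\sqrt n}.
\]
Finally we apply $j!\le j^{j+1/2}e^{1-j}$ with $j=m$ and $j=\nu+1$. The right-hand side is then at most
\[
e^2\,n!\Bigl(\frac m{n+m+1}\Bigr)^{m+\frac12}\Bigl(\frac{\nu+1}{n+m+1}\Bigr)^{\frac\nu2}e^{4A\sqrt n}\le6\cdot2^{-m}\,n!\,e^{4A\sqrt n}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
Put $\ell=\beta-\alpha$. For the first assertion we may shrink the interval, and so assume that $G$ has no zero on $[\alpha,\beta]$. The probability density
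\[
\psi(y)=\frac2{\pi\ell}\sqrt{\frac{\beta-y}{y-\alpha}},\qquad \alpha<y<\beta,
\]
has the Cauchy transform
\[
\int_\alpha^\beta\frac{\psi(y)}{z-y}\,\dd y=\frac2\ell\left(1-\sqrt{\frac{z-\beta}{z-\alpha}}\right),\qquad z\notin[\alpha,\beta],
\]
with the principal square root. Its real part is less than $2/\ell$. We have $-G'(y)/G(y)=\sum_z(z-y)^{-1}$, where $z$ runs over the zeros of $G$. Integration against $\psi$ gives $\sigma\le2d/\ell$.

Under the additional assumptions, $G(y)=c\,((y-y_0)^2+c')$ with $c>0$, $c'\ge0$ and $y_0\ge\beta$. Hence $\sigma\le-G'(y)/G(y)\le2/(\beta-y)$ on $(\alpha,\beta)$. It remains to let $y\to\alpha$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:dawson}]
The differential equation in \eqref{eq:LR} gives
\[
\re R(i\omega)=1-\omega e^{-\omega^2/2}\int_0^\omega e^{x^2/2}\,\dd x .
\]
It thus suffices to show that
\[
\int_0^\omega e^{x^2/2}\,\dd x-e^{\omega^2/2}(\omega^{-1}+\omega^{-3})
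\]
is positive for $\omega\ge2$. Its derivative is $3\omega^{-4}e^{\omega^2/2}>0$. At $\omega=2$, the first five terms of the power series of the integral give
\[
2+\frac43+\frac45+\frac8{21}+\frac4{27}>4.66>\frac58e^2. \qedhere
\]
\end{proof}

\end{document}
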